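\documentclass[12pt,twoside]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fH}{{\mathfrak H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Pic}{\operatorname{Pic}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{On the canonical map of a general ample divisor in an abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a general ample divisor of Pfaffian at least $g+1$ in a general abelian $g$-fold has injective
canonical map, whatever the type of the polarization. This is the set-theoretic part of a conjecture of Catanese
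and Cesarano.
\end{abstract}

\maketitle

\section*{Introduction}

Ample divisors in abelian varieties are a basic source of irregular varieties of general type, and their
canonical systems can be written down explicitly. Let $A$ be a complex abelian variety of dimension $g\ge 2$,
and $L$ an ample line bundle of type $(d_1,\ldots,d_g)$. The {\em Pfaffian} of $L$ is
$d=d_1\cdots d_g=h^0(A,L)$. If $X:(\theta=0)$ is a smooth member of $|L|$, and
$\theta,s_1,\ldots,s_{d-1}$ is a basis of $H^0(A,L)$, the canonical map of $X$ is
$$
\Phi=[s_1:\cdots:s_{d-1}:\partial_1\theta:\cdots:\partial_g\theta]\colon X\to \bP^{d+g-2}.
$$
It combines the Gauss map of $X$ with the rational map $\varphi\colon A\dashrightarrow \bP^{d-1}$ defined by $|L|$.
Two examples in dimension $g=3$ show how it depends on $d$, for a general pair $(A,X)$:
\begin{itemize}
\item In type $(1,1,2)$, $\Phi$ is birational onto a singular surface of degree $12$ in $\bP^3$~\cite{CS02}.
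\item In type $(1,2,2)$, $\Phi$ embeds $X$ in $\bP^5$~\cite{Ces18}, although $|L|$ has base points and
$\varphi$ factors through the Kummer variety.
\end{itemize}

The target of $\Phi$ has dimension at least $2\dim X+1$ exactly when $d\ge g+1$. Catanese and
Cesarano~\cite[Conjecture 1.1]{CC20} conjectured that in this range $\Phi$ is an embedding, for a general
pair $(A,X)$ of any type. Besides the second example above, the closest results are the following:
\begin{itemize}
\item If $d\ge 2$ and $(A,X)$ is general, $\Phi$ is birational onto its image~\cite{CC20,Cat23}.
\item Suppose $(A,L)$ is general of type $(1,\ldots,1,d)$. Debarre, Hulek and Spandaw~\cite{DHS94} showed
that $\varphi$ is a morphism for $d\ge g+1$, is birational onto its image for $d\ge g+2$, and is an
embedding for $d>2^g$. In the last case $\Phi$ is an embedding too.
\end{itemize}

We prove that $\Phi$ separates points in the whole conjectured range.

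\begin{thm}\label{main}
Let $g\ge 2$, and let $(A,X)$ be a general pair of type $(d_1,\ldots,d_g)$, with $d_1\cdots d_g\ge g+1$.
\begin{itemize}
\item[a)] The canonical map $\Phi$ of $X$ is injective.
\item[b)] Suppose the type is not $(1,\ldots,1,2,\ldots,2)$, that is $d_1\ge 2$ or $d_g\ge 3$. Then $\Phi$ is an
immersion at every $x\in X$ with $\dim\Ker(d\varphi_x)\le 1$. The remaining points form a closed subset of
codimension at least $2$ in $X$.
\end{itemize}
\end{thm}

Thus $X$ is homeomorphic to its canonical image. Theorem~\ref{main} falls short of the full conjecture: we do not
prove that $\Phi$ is an immersion at every point.

The proof of a) does not need $\varphi$ to have a double locus of the expected dimension. If
$\varphi(x)=\varphi(y)$, both differentials $d\varphi_x,d\varphi_y$ are defined on the Lie algebra of $A$.
We show that on a complete curve of pairs with
$$
\varphi(x)=\varphi(y),\quad d\varphi_x(v)=d\varphi_y(v),
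$$
where $v\ne 0$ is fixed, the difference $y-x$ is a torsion point. By a dimension count, a general $\Phi$ can then
identify only points which differ by torsion. These are excluded by the heat equation.

The paper is organized as follows. Section 1 fixes the notation for theta functions. In Section 2 we obtain what we
need about the base points of $|L|$, by induction on $g$. The induction uses Mumford's rank one
degenerations~\cite{Mum83}; degenerations were applied to such questions in~\cite{DHS94}. Section 3 contains the
statement on complete curves, and the estimates which allow us to keep these curves away from the base points.
In Section 4 we prove Theorem~\ref{main}.

\section{Preliminary}

\subsection{Theta functions~\cite{BL04}}

Fix a type $D=\operatorname{diag}(d_1,\ldots,d_g)$, with $g\ge 1$. Denote $T=\C^g$. For $\tau$ in the Siegel
space $\fH_g$, let $A=T/(\tau\Z^g+D\Z^g)$. Let $V$ be the $d$-dimensional vector space spanned by the functions
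$$
\theta_k(\tau,z)=\sum_{n\in k+\Z^g}\exp(\pi i\, n^t\tau n+2\pi i\, n^tz)\quad (k\in D^{-1}\Z^g/\Z^g).
$$
For each $\tau$ we have $V=H^0(A,L)$, with $L$ of type $D$. Up to translation, every ample line bundle of type $D$
arises in this way. We use the same letter for a point of $A$ and a lift to $T$. Let $\eps(z)\in V^*$ be the
evaluation at $z$, so that $\varphi=[\eps]$. For a period $\gamma=\tau m+Dn$, we have
\begin{equation}\label{aut}
\eps(z+\gamma)=\exp(-\pi i\, m^t\tau m-2\pi i\, m^tz)\,\eps(z).
\end{equation}
Let $B:(\eps=0)\subset A$ be the base locus. If $d_1\ge 2$, then $B=\emptyset$. If $d_g\le 2$, then
$\eps(-z)=\eps(z)$. The group $K(L)\simeq (\Z^g/D\Z^g)^2$ of translations preserving $L$ acts faithfully on
$\bP(V^*)$, and $\varphi$ is equivariant.

\begin{lem}\label{sym}
Suppose $|L|$ has no fixed divisor, and let $c\in A$.
\begin{itemize}
\item[a)] If $\varphi(x+c)=\varphi(x)$ identically, then $c=0$.
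\item[b)] If $\varphi(c-x)=\varphi(x)$ identically, then $d_g\le 2$ and $c=0$.
\end{itemize}
\end{lem}

\begin{proof}
a) The translation preserves each member of $|L|$. So $c\in K(L)$, and $c$ acts trivially on $\bP(V^*)$.

b) For $k\in K(L)$ we have $\varphi(x+k)=\varphi(c-x+k)=\varphi(x-k)$. By a), $2k=0$. Therefore $d_g\le 2$.
Then $\varphi$ is even, and $c=0$ by a).
\end{proof}

If $\tau$ is very general, then $\End(A)=\Z$. In particular, $A$ is simple and has Picard number one. We will use
the following consequences:
\begin{itemize}
\item Let $C\subseteq A$ be an irreducible subvariety of positive dimension. The tangent vectors to any nonempty
analytic open subset of the smooth locus of $C$ span $T$.
\item If $C\to A$ is a nonconstant morphism from a smooth projective curve, then $\Pic^0(A)\to\Pic^0(C)$ has finite
kernel.
\item If $d_1=1$, every member of $|L|$ is a prime divisor.
\end{itemize}

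All loci considered below are constructible, in families over an irreducible moduli space of polarized abelian
varieties with level structure. So it suffices to prove our statements for very general $\tau$. If such a locus
dominates a base, it has an algebraic multisection through a general point. We use its local branches to vary
points holomorphically with the parameters.

\subsection{The heat equation~\cite{AM67}}

For a symmetric matrix $\xi$, let $\partial_\xi$ be the corresponding derivative on $\fH_g$, and let
$H_\xi=\frac{1}{4\pi i}\sum_{j,k}\xi_{jk}\partial_j\partial_k$. Every $s\in V$ satisfies
$\partial_\xi s=H_\xi s$. We write $ds$ and $\Hess s$ for the gradient and the Hessian with respect to $z$.

Suppose a holomorphic function $F(\tau,\cdot)$ has multiplicity at least $m$ at a point $x(\tau)$, which depends
holomorphically on $\tau$. Then $\partial_\xi F$ has multiplicity at least $m-1$ at $x(\tau)$. On the other hand, if
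the multiplicity is exactly $m\ge 2$, some $H_\xi F$ has multiplicity $m-2$. This gives

\begin{lem}\label{heat}
Let $F$ solve the heat equation on $\Omega\times T$, with $\Omega\subseteq\fH_g$ open and connected. Let
$x\colon \Omega\to T$ be holomorphic. If $F$ and $dF$ vanish at $(\tau,x(\tau))$ for all $\tau$, then $F=0$.
\end{lem}

\subsection{The canonical map~\cite{CC20}}

Let $g\ge 2$, and suppose $X:(\theta=0)$ is smooth. Then $\omega_X=L|_X$, and $H^0(X,\omega_X)$ is spanned by the
restrictions of $s\in V$ and of $\partial_w\theta\ (w\in T)$. Therefore two points $x,y\in X$ satisfy
$\Phi(x)=\Phi(y)$ if and only if there exists $\lambda\in\C^*$ such that
\begin{equation}\label{pair}
\eps(x)=\lambda\eps(y),\quad d\theta(x)=\lambda\, d\theta(y).
\end{equation}
A vector $v\in T_xX$ lies in $\Ker(d\Phi_x)$ if and only if there exists $\mu\in \C$ such that
\begin{equation}\label{vec}
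(\partial_v-\mu)\eps(x)=0,\quad (\partial_v-\mu)\partial_w\theta(x)=0\ \ (w\in T).
\end{equation}

\section{Base points}

For $b\in B$, let $\Lambda_b\subseteq V^*$ be the image of $d\eps_b\colon T\to V^*$. Its annihilator
$V_b\subseteq V$ consists of the sections which are singular at $b$. We say that $(A,L)$ has {\em simple base
points} if the following hold:
\begin{itemize}
\item[(S1)] $B=\emptyset$ if $d_g\ge 3$;
\item[(S2)] $d\eps_b$ is injective for every $b\in B$;
\item[(S3)] $\Lambda_b\ne\Lambda_{b'}$ for distinct $b,b'\in B$.
\end{itemize}
Condition (S2) says that the base scheme is finite and reduced. Having simple base points is a Zariski open condition
on $(A,L)$. Base points do occur if $d_1=1$ and $d_g=2$ (see~\cite{NR95} for the type $(1,2,\ldots,2)$).

\begin{thm}\label{base}
If $d\ge g+1$, a general $(A,L)$ of type $D$ has simple base points.
\end{thm}

In particular, a general member of $|L|$ is smooth, by (S2) and Bertini's theorem. We first draw some consequences
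of (S1)--(S3) in dimension $g$, and then use them to pass to dimension $g+1$.

\subsection{The fibers of $\varphi$}

In this subsection, $d\ge g+1$ and $(A,L)$ is very general with simple base points. Let $Y\subseteq\bP(V^*)$ be the
closure of the image of $\varphi$.

\begin{lem}\label{loc}
Let $b\in B$.
\begin{itemize}
\item[a)] We have $2b=0$ in $A$. In a suitable trivialization of $L$ near $b$, every $s\in V$ is an odd function of
$z=x-b$.
\item[b)] Some $\sigma\in V_b$ has multiplicity exactly $3$ at $b$.
\item[c)] If $d\ge g+2$, then $\varphi^{-1}(\bP(\Lambda_b))\subset A\setminus B$ has dimension at most $g-2$.
\end{itemize}
\end{lem}

\begin{proof}
Since $B\ne\emptyset$, we have $d_1=1$ and $d_g=2$.

a) As $\eps$ is even, $\Lambda_{-b}=\Lambda_b$. By (S3), $2b$ is a period. By~\eqref{aut},
$\eps(b-z)=\kappa e^{\ell(z)}\eps(b+z)$, with $\kappa$ constant and $\ell$ linear. So $e^{\ell(z)/2}\eps(b+z)$ is
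multiplied by $\kappa$ under $z\mapsto -z$. By (S2), $\kappa=-1$.

b) We have $\dim V_b=d-g\ge 1$. Let $m\ge 3$ be the least multiplicity at $b$ of an element of $V_b$, and suppose
$m\ge 4$. Near our $\tau$, both $b$ and $V_b$ vary holomorphically and $m$ is constant. Choose a holomorphic family
$\sigma(\tau)\in V_{b(\tau)}$ of multiplicity $m$, and let $\dot\sigma\in V$ be its derivative along $\xi$. Then
$\dot\sigma+H_\xi\sigma$ has multiplicity at least $m-1$ at $b$. Since $H_\xi\sigma$ has multiplicity at least $2$,
we obtain $\dot\sigma\in V_b$. Hence $H_\xi\sigma$ has multiplicity at least $m-1$ for every $\xi$, which is
impossible.

c) This set is contained in two distinct members of $|L|$, and they are prime divisors.
\end{proof}

\begin{lem}\label{fib}
We have $\dim Y=g$. The set $\{(x,y)\in (A\setminus B)^2;\varphi(x)=\varphi(y)\}$ has dimension $g$. If $d\ge g+2$,
each of its $g$-dimensional components dominates the first factor.
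\end{lem}

\begin{proof}
If $B=\emptyset$, then $\varphi$ is finite and the claims are clear. Suppose $B\ne\emptyset$. By (S2), $\varphi$
extends to the blow-up of $B$, and maps the exceptional divisor $E_b$ isomorphically onto $\bP(\Lambda_b)$. As $Y$ is
nondegenerate and $d>g$, it contains $\bP(\Lambda_b)$ strictly. So $\dim Y=g$.

Since $L$ is ample, every contracted curve meets some $E_b$. A fiber meets each $E_b$ in at most one point. Therefore
all fibers have dimension at most one, and they are finite away from $\cup_b\bP(\Lambda_b)$. Projecting to the first
factor gives the dimension. The last claim follows from Lemma~\ref{loc}.c).
\end{proof}

We recall the reflexivity theorem~\cite[Chapter 1]{GKZ94}: a general tangent hyperplane of $Y\ne\bP(V^*)$ touches $Y$
along a linear space, whose dimension is the corank of its Hessian at a general point of contact.

\begin{prop}\label{bir}
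Suppose $d\ge g+2$, and let $x\in A$ be general.
\begin{itemize}
\item[a)] A general $s\in V$ which is singular at $x$ has nondegenerate Hessian at $x$. Hence a general tangent
hyperplane of $Y$ touches $Y$ at only one smooth point.
\item[b)] The fiber of $\varphi$ through $x$ is $\{x\}$ if $d_g\ge 3$, and $\{x,-x\}$ if $d_g=2$.
\end{itemize}
\end{prop}

\begin{proof}
a) We use pencils of quadrics, as Ciliberto and van der Geer do in~\cite{CG08}. Consider the triples $(\tau,x,s)$ such
that $\varphi$ is a local isomorphism at $x$ onto the smooth locus of $Y$, and $s$ is singular at $x$. They form a
manifold. Near a general triple, its projection to $\fH_g\times V$ is a submersion onto a submanifold $S$, and
$S\to\fH_g$ is a submersion. We have $\Hess s(x)\ne 0$, because $Y$ is not linear.

Suppose $\Hess s(x)$ is degenerate. By reflexivity, $s$ is singular along a germ of algebraic curve $C\ni x$, which
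$\varphi$ maps isomorphically into a line. Given $\xi$, choose a tangent vector $(\xi,\dot s)$ to $S$. We may lift it
at each $x'\in C$ and differentiate the equation $s(x')=0$. We obtain $H_\xi s+\dot s=0$ on $C$. So the entries of
$\Hess s|_C$ are restrictions of elements of $V$. Therefore
$$
\Hess s|_C=u(t)(Q_0+tQ_1),
$$
where $t$ is an affine coordinate on the line, $u$ is a unit, and $Q_0,Q_1$ are constant symmetric matrices. Let
$v(t)$ be a nonzero tangent vector to $C$. Since $ds=0$ on $C$, we have $(Q_0+tQ_1)v(t)=0$. For $t\ne t'$, the vectors
$v(t),v(t')$ are orthogonal for two distinct members of the pencil, hence for $Q_0$ and $Q_1$. By continuity, this
holds for $t=t'$ too. But these vectors span $T$. So $Q_0=Q_1=0$, a contradiction.

b) Let $G\subset A\times A$ be the closure of a component of the set in Lemma~\ref{fib} which dominates the first
factor. It has dimension $g$ and dominates the second factor too. Near a general point it is a graph $y=y(\tau,x)$,
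and
\begin{equation}\label{graph}
s(x)=\lambda(\tau,x)\,s(y(\tau,x))\quad (s\in V).
\end{equation}
Let $M=\partial y/\partial x$. Choose $s$ as in a). It is singular at $y$ as well. We differentiate~\eqref{graph}
once in $\tau$, respectively twice in $x$:
$$
\Hess s(x)=\lambda\Hess s(y),\quad \Hess s(x)=\lambda\, M^t\Hess s(y)M.
$$
We deduce that $\det M=\pm 1$.

The two pullbacks of $L$ to $G$ are isomorphic over the locus where $x,y\notin B$. Its complement has codimension at
least $2$. Indeed, if $(b,y)\in G$ with $b\in B$ and $y\notin B$, then $\varphi(y)\in\bP(\Lambda_b)$, and
Lemma~\ref{loc}.c) applies. So the two pullbacks are isomorphic on the normalization of $G$, hence on a projective
desingularization $\tilde G$.

We now apply Calabi's uniqueness argument~\cite{Cal57}. Let $\omega_1,\omega_2$ be the two pullbacks to $\tilde G$ of
the translation invariant K\"ahler form in $c_1(L)$. They are semipositive, and positive on a dense open set. They are
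cohomologous, so $\omega_1-\omega_2=dd^cf$ for a smooth real function $f$. Since $|\det M|=1$, we have
$\omega_1^g=\omega_2^g$. Therefore
$$
0=\int_{\tilde G}f(\omega_2^g-\omega_1^g)=
\sum_{j=0}^{g-1}\int_{\tilde G}df\wedge d^cf\wedge\omega_1^j\wedge\omega_2^{g-1-j}.
$$
All integrands on the right are nonnegative. Hence $f$ is constant, and $\omega_1=\omega_2$. So $M$ is unitary for a
constant Hermitian metric. Being holomorphic, it is constant. Then $G$ is a translate of an abelian subvariety, and
$M\in\End(A)_\Q=\Q$. We obtain $M=\pm 1$, and conclude by Lemma~\ref{sym}.
\end{proof}

\subsection{Rank one degenerations}

\begin{proof}[Proof of Theorem~\ref{base}]
We use induction on the number of entries of $D$ equal to $1$. If there are none, $B=\emptyset$. Suppose the claim
holds for the type $D$ in dimension $g$, and $d\ge g+2$. By openness, it suffices to find one polarized abelian
variety of type $(1,D)$ with simple base points.

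Fix $\tau$ very general, and then $a\in T$ general. Let $A^+$ be the abelian variety of type $(1,D)$ associated to
$\left(\begin{smallmatrix}\tau_0&a^t\\ a&\tau\end{smallmatrix}\right)\in\fH_{g+1}$, with coordinates $(z_0,z)$.
Denote
$$
q=\exp(2\pi i\tau_0),\quad w=\exp(2\pi iz_0+\pi i\tau_0),\quad w'=q/w.
$$
The evaluation map of $A^+$ takes values in the same space $V^*$:
$$
\eps^+=\sum_{n\in\Z}q^{n(n-1)/2}w^n\eps(z+na)=\eps(z)+w\eps(z+a)+w'\eps(z-a)+\cdots.
$$
It is holomorphic in $(z,w,w')$ for $|ww'|<1$. The omitted terms are divisible by $q=ww'$, and have degree at least
$4$ in $(w,w')$. The periods of $A^+$ act by
\begin{equation}\label{per}
(z,w,w')\mapsto (z+\tau m+Dn,e^{2\pi i a^tm}w,e^{-2\pi i a^tm}w'),\quad (z,w,w')\mapsto (z+a,qw,1/w).
\end{equation}
Every point of $A^+$ has a lift whose real coordinates, in the standard basis of the period lattice, lie in
$[-\frac12,\frac12]$. For these lifts, $(z,w,w')$ stays in a compact set as $q\to 0$.

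Consider a sequence of base points of $A^+$, with $q\to 0$. After passing to a subsequence, it converges to a zero of
$\eps^+$ with $ww'=0$. By~\eqref{per}, we may suppose $w'=0$ at the limit. If $w=0$, then $z\in B$. Suppose $w\ne 0$.
Then $\eps(z)=-w\eps(z+a)$. As $a$ is general, $z$ and $z+a$ are not both in $B$. So neither is, and
$\varphi(z)=\varphi(z+a)$. By Lemma~\ref{fib} and Proposition~\ref{bir}.b), and again because $a$ is general, we obtain
$d_g=2$ and $2z+a=0$ in $A$.

If $d_g\ge 3$, there are no limits. So $A^+$ has no base points for small $q\ne 0$, and we are done. Suppose $d_g=2$.
Modulo~\eqref{per}, there are finitely many possible limits, of two kinds. At a nearby base point of $A^+$, denote by
$\Lambda^+$ the image of the differential of $\eps^+$.

{\em Limits $(z,w,0)$ with $w\ne 0$.} Since $2z+a$ is a period, $\eps(z+a+h)=e(h)\eps(z-h)$ for a unit $e$, and
$we(0)=-1$. So at the limit, $\partial_w\eps^+$ spans $\C\eps(z)$, and $\partial_v\eps^+\equiv 2\partial_v\eps(z)$
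modulo $\eps(z)$. The point $z\in A$ is general. Hence these vectors span the affine tangent space $\hat T_z$ of $Y$
at $\varphi(z)$, which has dimension $g+1$. For each small $q$ there is thus at most one nearby base point. It
satisfies (S2), and $\Lambda^+$ tends to $\hat T_z$.

{\em Limits $(b,0,0)$ with $b\in B$.} Since $2b$ is a period, $\eps(b-a+h)=e(h)\eps(b+a-h)$ for a unit $e$. Denote
$\kappa=e(0)$ and $p=\eps(b+a)$. Then $p\notin\Lambda_b$. The differential of $\eps^+$ at the limit is
$$
(h,w,w')\mapsto d\eps_b(h)+(w+\kappa w')p,
$$
of rank $g+1$. So the nearby zeros of $\eps^+$ lie on a smooth curve, of the form
$w'=t$, $w=-\kappa t+O(t^2)$, $z=b+O(t^2)$. The tangent space of $A^+$ is spanned by $w\partial_w-w'\partial_{w'}$ and
$\partial_v\ (v\in T)$. Along the curve, we compute
\begin{align*}
(w\partial_w-w'\partial_{w'})\eps^+&=-2\kappa t\,(p+O(t)),\\
\partial_v\eps^+&=d\eps_b(v)-2\kappa t\,\partial_v\eps(b+a)+t\,\partial_ve(0)\,p+O(t^2).
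\end{align*}
So (S2) holds at the nearby base points. The span of these vectors extends to a holomorphic map $t\mapsto\Lambda^+(t)$
into the Grassmannian, with $\Lambda^+(0)=\Lambda_b+\C p$. Its derivative at $0$ is nonzero. Indeed, $\dim V_b\ge 2$,
so $V_b$ defines a nonconstant rational map on $A$. Its differential is nonzero at the general point $b+a$, that is
$\partial_v\eps(b+a)\notin\Lambda_b+\C p$ for some $v$. Therefore distinct nearby base points have distinct spaces
$\Lambda^+$.

To verify (S3) for small $q$, it remains to see that distinct limits give distinct limiting spaces.
\begin{itemize}
\item Suppose $\Lambda_b+\C\eps(b+a)=\Lambda_{b'}+\C\eps(b'+a)$, with $b\ne b'$. By (S3) for $A$, this space equals
$\Lambda_b+\Lambda_{b'}$. Then $\eps(b+a)$ lies in a proper subspace of $V^*$ which does not depend on $a$. This fails
for general $a$.
\item Suppose $\Lambda_b\subset\hat T_z$, with $z$ general. Then $Y$ is a cone, which contradicts
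Proposition~\ref{bir}.a).
\item Suppose $\hat T_z=\hat T_{z'}$, with $z$ general and $z'-z$ of order two. By Proposition~\ref{bir}.a),
$\varphi(z)=\varphi(z')$. This contradicts Proposition~\ref{bir}.b).\qedhere
\end{itemize}
\end{proof}

\section{Double points of $\varphi$}

In this section, $g\ge 2$, $d\ge g+1$, $D\ne (1,2,2)$, and $(A,L)$ is very general. By Theorem~\ref{base}, it has
simple base points. Let $Z$ be the set of pairs $(x,y)\in (A\setminus B)^2$ with $\varphi(x)=\varphi(y)$ and $y\ne x$.
If $d_g=2$, we also require $y\ne -x$. Let $J\subseteq Z\times\bP(T)$ be defined by $d\varphi_x(v)=d\varphi_y(v)$.
Explicitly, the condition is that
\begin{equation}\label{rel}
\eps(x)=\lambda\eps(y),\quad \partial_v\eps(x)-\lambda\partial_v\eps(y)=c\,\eps(x)
\end{equation}
for some $\lambda\in\C^*$ and $c\in\C$. It keeps this form in any local trivialization of $L$.

\subsection{Complete curves}

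The next lemma is a form of the classical fact that the universal vector extension of an abelian variety contains no
complete curve. The last step of a) appears in~\cite[Section 2]{DHS94}.

\begin{lem}\label{curve}
Let $C$ be a smooth connected projective curve, and $0\ne v\in T$.
\begin{itemize}
\item[a)] Let $(x,y)\colon C\to (A\setminus B)^2$ be a nonconstant morphism such that $\varphi(x)=\varphi(y)$ and
$d\varphi_x(v)=d\varphi_y(v)$. Then $y-x$ is constant, equal to a torsion point.
\item[b)] Every morphism $x\colon C\to A\setminus B$ with $d\varphi_x(v)=0$ is constant.
\end{itemize}
\end{lem}

\begin{proof}
Denote $l(z)=2\pi i\,v^t(\Imag\tau)^{-1}\Imag z$. By~\eqref{aut}, the automorphy factor of a period $\gamma$ has
logarithmic derivative $-l(\gamma)$ along $v$.

a) Lift $x,y$ to maps from the universal cover of $C$ to $T$. Then~\eqref{rel} defines a holomorphic function $c$. If a
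deck transformation adds the periods $\gamma_1,\gamma_2$ to $x,y$, it adds $l(\gamma_2-\gamma_1)$ to $c$. So
$c-l(y-x)$ descends to a harmonic function on $C$, which must be constant. Applying $\bar\partial$, we see that the
nonzero linear form $\bar v^t(\Imag\tau)^{-1}$ annihilates the derivative of $y-x$. Since $A$ is simple, $a=y-x$ is
constant. Then $x$ is nonconstant, and $x^*L\simeq y^*L$. So $t_a^*L\otimes L^{-1}$ lies in the finite kernel of
$x^*\colon\Pic^0(A)\to\Pic^0(C)$. Therefore $a$ is torsion.

b) Write $\partial_v\eps(x)=\mu\,\eps(x)$, and argue in the same way with the harmonic function $\mu+l(x)$.
\end{proof}

\subsection{Limits at the base points}

Let $\bar J$ be the closure of $J$ in $A\times A\times\bP(T)$. Let $\partial J\subset\bar J$ be the locus where $x\in B$
or $y\in B$.

\begin{lem}\label{bdry}
We have $\dim\partial J\le g-2$.
\end{lem}

\begin{proof}
By symmetry, it suffices to consider a sequence $(x,y,[v])\in J$ with $x\to b\in B$, $y\to y_0$ and $v\to v_0\ne 0$.
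Near $b$ we use the trivialization of Lemma~\ref{loc}.a), and $z=x-b$. Choose $s_1,\ldots,s_g\in V$ with
$s_i=z_i+O(|z|^3)$. Then $u=(s_1,\ldots,s_g)$ is a system of odd local coordinates. Choose $\sigma\in V_b$ of
multiplicity $3$, by Lemma~\ref{loc}.b).

{\em Case $y_0\notin B$.} The first equation of~\eqref{rel} shows that $|\lambda|$ is comparable to $|z|$. Evaluating the
second on $s_1,\ldots,s_g$ gives $cz\to v_0$. Therefore $c\lambda\eps(y)=c\,\eps(x)$ tends to $d\eps_b(v_0)$. So
$\varphi(y_0)\in\bP(\Lambda_b)$, and
$$
[v_0]=[s_1(y_0):\cdots:s_g(y_0)]
$$
is determined by $y_0$. If $d\ge g+2$, we conclude by Lemma~\ref{loc}.c).

Suppose $d=g+1$. Evaluating~\eqref{rel} on $\sigma$ gives $\lambda\sigma(y)=O(|z|^3)$ and
$\lambda\partial_v\sigma(y)=O(|z|^2)$. Hence $\sigma(y_0)=\partial_{v_0}\sigma(y_0)=0$. So $y_0$ is a common zero of
$\sigma$ and
$$
\psi=\sum_{i=1}^g(s_i\partial_i\sigma-\sigma\partial_is_i)\in H^0(A,L^2).
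$$
As $(\sigma=0)$ is a prime divisor, it suffices to show that $\psi\notin\sigma\cdot V$. Near $b$, the elements of
$\sigma\cdot V$ have multiplicity at least $4$. By Euler's formula, the cubic term of $\psi$ is $3-g$ times that of
$\sigma$. Finally $g\ne 3$, since otherwise $D=(1,2,2)$.

{\em Case $y_0=b'\in B$, $b'\ne b$.} After passing to a subsequence, $[1:\lambda]$ tends to some $[\alpha:\beta]$, and
$\C\eps(x)$ tends to a line in $\Lambda_b\cap\Lambda_{b'}$. By~\eqref{rel},
$$
\alpha\, d\eps_b(v_0)-\beta\, d\eps_{b'}(v_0)\in\Lambda_b\cap\Lambda_{b'}.
$$
So $d\eps_b(v_0)\in\Lambda_{b'}$ or $d\eps_{b'}(v_0)\in\Lambda_b$. By (S3), $v_0$ lies in one of two proper subspaces
of $T$.

{\em Case $y_0=b$.} The points $x,y$ have coordinates $u,\rho u$, where $\rho=1/\lambda$. We have $\rho\ne\pm 1$, since
$y\ne\pm x$. Exchanging $x$ and $y$ if necessary, we may suppose $|\rho|\le 1$. We may also suppose $[u]\to[u_0]$.
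Expand $\sigma=f_3(u)+f_5(u)+\cdots$ in homogeneous polynomials. Dividing the equation $\sigma(\rho u)=\rho\sigma(u)$
by $\rho(\rho^2-1)$, we obtain
$$
f_3(u)+(1+\rho^2)f_5(u)+(1+\rho^2+\rho^4)f_7(u)+\cdots=0.
$$
Therefore $f_3(u_0)=0$. Let $\eta(u)=v+O(|u|^2)$ be the vector field $\partial_v$, written in the coordinates $u$.
Evaluating~\eqref{rel} on $s_1,\ldots,s_g$ gives $\rho\eta(u)-\eta(\rho u)\in\C u$. On the other hand,
$$
\frac{\rho\eta(u)-\eta(\rho u)}{\rho-1}=\eta(u)+\frac{\eta(u)-\eta(\rho u)}{\rho-1}=v+O(|u|),
$$
uniformly in $\rho$. So $[v_0]=[u_0]$ lies on the hypersurface $(f_3=0)\subset\bP(T)$.
\end{proof}

\begin{prop}\label{tors}
Let $W\subseteq Z$ be an irreducible locally closed subset, on which $d\varphi_x-d\varphi_y$ has constant rank $r$.
Suppose $\dim W\ge r+1$.
\begin{itemize}
\item[a)] The difference $y-x$ is constant on $W$, equal to a torsion point.
\item[b)] In the closure $\bar W\subset A\times A$, the locus where $x\in B$ or $y\in B$ is empty or has codimension at
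least $2$.
\end{itemize}
\end{prop}

\begin{proof}
a) By Lemma~\ref{fib}, $\dim W\le g$. So $r<g$, and the part of $J$ over $W$ is a $\bP^{g-r-1}$-bundle. Its closure
$\bar J_W$ is irreducible, of dimension $n\ge g$. Let $k\le g-1$ be the dimension of its image in $\bP(T)$. A general
fiber over this image has pure dimension $n-k\ge 1$. By Lemma~\ref{bdry}, it meets $\partial J$ in dimension at most
$g-2-k\le n-k-2$. So a general point of $\bar J_W$ lies on a complete curve which is contained in a fiber and avoids
$\partial J$. The equations defining $J$ hold along this curve. By Lemma~\ref{curve}.a), $y-x$ is torsion at a general
point of $W$. Since $W$ is irreducible and the torsion points are countable, $y-x$ is constant.

b) By a), this locus is finite. So we may suppose $\dim W=1$. Then $r=0$ and $\bar J_W=\bar W\times\bP(T)$. By
Lemma~\ref{bdry}, the locus is empty.
\end{proof}

\section{The canonical map}

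\subsection{Separation of points}

\begin{proof}[Proof of Theorem~\ref{main}.a)]
For $D=(1,2,2)$, Cesarano~\cite{Ces18} proved that the canonical map of a general pair is an embedding. So we may use
the assumptions and notation of Section 3. Suppose by contradiction that for general $(\tau,\theta)$ there exist
distinct $x,y\in X$ which satisfy~\eqref{pair}.

{\em Step 1: $(x,y)\in Z$.} Fix $\tau$ very general. If one of $x,y$ lies in $B$, so does the other. For distinct
$b,b'\in B$, the maps $s\mapsto ds(b)$ and $s\mapsto ds(b')$ are surjective onto $T^*$, with distinct kernels. Since
$g\ge 2$, their values at a general $\theta$ are not proportional. Hence $x,y\notin B$. If $d_g=2$ and $y=-x$, we choose
opposite lifts. Then $\lambda=1$ and $d\theta(y)=-d\theta(x)$. So $d\theta(x)=0$, although $X$ is smooth.

{\em Step 2: $y-x$ is torsion.} Decompose $Z$ into finitely many irreducible locally closed subsets $W$, on each of
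which $d\varphi_x-d\varphi_y$ has constant rank $r$. For $(x,y)\in W$, the conditions $\theta(x)=0$ and
$d\theta(x)=\lambda\,d\theta(y)$ define a subspace of codimension $r+1$ in $V$. If $\dim W\le r$, the union of these
subspaces is not Zariski dense. So for general $\theta$, the pair $(x,y)$ belongs to one of the finitely many $W$ to
which Proposition~\ref{tors} applies.

Choose a branch $x(\tau,\theta),y(\tau,\theta)$ of an algebraic multisection of such pairs, over a small polydisc in
$\fH_g\times V$. By countability, $y=x+\tau\alpha+\beta$ for constant $\alpha,\beta\in\Q^g$. For $s\in V$, denote
$$
s^\sharp(\tau,z)=\exp(\pi i\,\alpha^t\tau\alpha+2\pi i\,\alpha^tz)\,s(\tau,z+\tau\alpha+\beta).
$$
It solves the heat equation, as one checks on each term of the theta series. After rescaling $\lambda$, and denoting
$F_s=s-\lambda s^\sharp$, our conditions become
\begin{equation}\label{cond}
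F_s(x)=0\ \ (s\in V),\qquad \theta^\sharp(x)=0,\qquad dF_\theta(x)=0.
\end{equation}

{\em Step 3: $\lambda$ depends only on $\tau$.} By~\eqref{aut}, a period multiplies $s/s^\sharp$ by a root of unity of
bounded order. Hence a fixed power $\lambda^N$ is a holomorphic function on the part of $\bar W$ where $x,y\notin B$.
By Proposition~\ref{tors}.b), it extends to the normalization of $\bar W$. So it is constant. For very general $\tau$,
the function $\lambda(\tau,\cdot)$ therefore takes finitely many values on a dense set. The claim follows by continuity.

{\em Step 4: $\lambda$ is constant.} We differentiate $F_\theta(x)=0$ along $\xi$. By~\eqref{cond} and the heat equation,
$$
H_\xi F_\theta(x)=\partial_\xi\lambda\cdot\theta^\sharp(x)=0.
$$
So $\Hess F_\theta(x)=0$. Next, we differentiate $dF_\theta(x)=0$ with respect to $\theta$, in the direction $s$. The
term coming from the motion of $x$ vanishes, since the Hessian does. By Step 3, we obtain
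\begin{equation}\label{sing}
dF_s(x)=0\quad (s\in V).
\end{equation}
Differentiating $F_s(x)=0$ along $\xi$ now gives $H_\xi F_s(x)=\partial_\xi\lambda\cdot s^\sharp(x)$. That is,
$$
\Hess F_s(x)=s^\sharp(x)\,Q(\tau),
$$
where $Q(\tau)$ is the symmetric matrix with $\sum_{j,k}\xi_{jk}Q_{jk}=4\pi i\,\partial_\xi\lambda$. Since $y\notin B$,
some $s^\sharp(x)$ is nonzero. Differentiating~\eqref{sing} with respect to $\theta$, we see that $Q(\tau)$ annihilates
the image of the differential of $\theta\mapsto x(\tau,\theta)$. This map is algebraic. It is nonconstant, because
$\theta(x)=0$ and $x\notin B$. For very general $\tau$, these images therefore span $T$. So $Q=0$, and $\lambda$ is
constant.

Now every $F_s$ solves the heat equation. By~\eqref{cond},~\eqref{sing} and Lemma~\ref{heat}, $F_s=0$. So $\varphi$ is
invariant under translation by $y-x$. By Lemma~\ref{sym}.a), $x=y$, a contradiction.
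\end{proof}

\subsection{Separation of tangent vectors}

\begin{proof}[Proof of Theorem~\ref{main}.b)]
Fix $\tau$ very general. We have $B=\emptyset$, by Theorem~\ref{base}. Let
$$
R=\{(x,[v])\in A\times\bP(T);\ d\varphi_x(v)=0\}.
$$
By Lemma~\ref{curve}.b), the projection $R\to\bP(T)$ is finite. So $\dim R\le g-1$, and the locus where
$\dim\Ker(d\varphi_x)\ge 2$ has dimension at most $g-2$. A general $X$ meets it in dimension at most $g-3$.

Let $R_1\subseteq R$ be the part where $\Ker(d\varphi_x)=\C v$. At a point of $R_1$, define $\mu$ by
$(\partial_v-\mu)\eps(x)=0$. Let $S\subseteq V^*$ be the span of $\eps(x)$ and of $(\partial_v-\mu)\partial_w\eps(x)$
for $w\in T$. By~\eqref{vec}, if $x\in X$ and $d\Phi_x(v)=0$, then $\theta$ annihilates $S$.

Decompose $R_1$ into finitely many smooth locally closed subsets $W$, such that $\dim S$ is constant on $W$ and
$W\to\bP(T)$ is an immersion. Differentiating $(\partial_v-\mu)\eps(x)=0$ along a tangent vector $(\dot x,\dot v)$ to
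$W$ gives
$$
\partial_{\dot v}\eps(x)=\dot\mu\,\eps(x)-(\partial_v-\mu)\partial_{\dot x}\eps(x)\in S.
$$
The vectors $\dot v$ fill a subspace of $T/\C v$ of dimension $\dim W$, and $d\varphi_x$ is injective on $T/\C v$.
Therefore $\dim S\ge\dim W+1$. So the annihilators of the spaces $S$, as the point varies in $W$, do not cover a Zariski
dense subset of $V$. A general $\theta$ avoids all of them.
\end{proof}

\end{document}
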